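\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\trn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Explicit Local Time-Stepping for Incompressible Flow with Local Pressure Solves}
\author{Claude}
\date{Autonomous unpublished manuscript}
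\maketitle

\begin{abstract}
On a strongly graded mesh, explicit methods are efficient only if each element is advanced with a time-step that matches its size. For incompressible flow this conflicts with the pressure, which couples all elements instantaneously. Subcycled projection methods have been in use since the 1990s, but to our knowledge without a proof of stability or convergence. We construct a local time-stepping method of arbitrary order for the Navier--Stokes and Euler equations in two and three dimensions, whose substeps require pressure Poisson solves only inside the refined region. The velocity is exactly divergence-free at all times. Under a local CFL condition, we prove energy stability and $L^2$-convergence with rate $h^{k+1/2}+\nu^{1/2}h^k$, where the constants are independent of the viscosity $\nu$, the pressure and the refinement ratio. The number of global Poisson solves per coarse step is also independent of that ratio. For any mesh grading, the operation count and the total size of all Poisson problems are almost linear in the number of space-time cells dictated by the local CFL condition.
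\end{abstract}

\section{Introduction}

Simulations of incompressible flow rely on local mesh refinement to resolve walls, corners and concentrated vortices. When convection is treated explicitly, the smallest element then determines the time-step, and each step involves a pressure Poisson problem on the whole mesh. Local time-stepping (LTS), also called subcycling, aims to confine both the small steps and their Poisson problems to the refined region.

For hyperbolic equations, LTS goes back to \cite{OS83,BO84}. For the wave equation, explicit energy-conserving LTS methods were proposed in \cite{DG09}. Stabilized versions were shown in \cite{GMS21,CH22} to converge under a CFL condition which does not involve the refinement ratio. In all these methods, an explicit update only couples neighboring elements.

Incompressibility destroys that locality. Second-order subcycled projection methods, which combine Poisson solves on single levels with a synchronization across levels, were developed in \cite{ABCHW98,MCG08}. A fourth-order method was recently proposed in \cite{ZZ25}, where it is pointed out that a direct generalization of the second-order schemes leads to order reduction and instability. A multirate method on overlapping grids was given in \cite{MDF21}, whose authors attribute the near absence of such methods for the Navier--Stokes equations to the elliptic pressure problem. For the flow problem itself, the stability and accuracy of these schemes rest on numerical evidence.

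Rigorous results are available in two neighboring situations. In \cite{SR23}, a priori estimates were derived for an implicit low-order multirate discretization of two coupled Stokes problems. For a global time-step, divergence-free $H(\Div)$-conforming methods \cite{CKS07} admit error bounds which are robust with respect to the pressure and the viscosity \cite{BBG20,HH21}, also when combined with discontinuous Galerkin (DG) time-stepping of any order \cite{BDG25}. To our knowledge, it has remained open whether any LTS method for incompressible flow with local pressure solves is stable and convergent under a local CFL condition, uniformly in the refinement ratio.

{\bf Main contributions.}
We answer this question affirmatively on Lipschitz polytopes, for every viscosity $0\le\nu\le1$. Our method is explicit in the sense customary for incompressible flow: the convective and viscous terms are only evaluated, and the only linear systems in space are Poisson problems. It is energy stable (Theorem \ref{ThmEnergy}) and satisfies an error bound in terms of the local mesh sizes and time-steps (Theorem \ref{ThmError}). Both results hold on every shape-regular mesh as long as the computed velocity respects the bound used in the CFL condition. A simple safeguard removes this proviso and yields the rate known for a global time-step, with no restriction on the refinement ratio (Theorem \ref{ThmUniform}). The cost exceeds the number of space-time cells by a polylogarithmic factor for a fixed number of levels, and by a subpolynomial factor for arbitrary grading (Theorem \ref{ThmCost}, Corollary \ref{CorCost}).

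As in the analysis of \cite{GMS21}, we split the solution orthogonally into a fine and a coarse part. Here the fine part is a divergence-free field supported in the refined region. The coarse part therefore extends through that region as a discrete potential flow, which may be singular at reentrant corners and need not satisfy a coarse inverse inequality. Our main new tool, Lemma \ref{LemExt}, shows that it always lies close to a field which does. We combine it with several known techniques: Galerkin time-stepping with individual steps \cite{Logg03}, waveform relaxation \cite{LRS82}, the treatment of the convective error in \cite{BBG20,HH21}, regular decompositions in the manner of \cite{HX07}, and a hole-filling iteration \cite{Wid71}.

{\bf Outline.}
Section \ref{SecMethod} introduces the discretization and the algorithm. In Section \ref{SecConv}, we identify the algorithm as an iteration for a space-time Galerkin method and prove the stability and error estimates. Section \ref{SecCost} treats arbitrary refinement ratios and the computational cost. A technical smoothing estimate is proved in the Appendix.

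\section{Divergence-Free LTS Method}\label{SecMethod}

\subsection{The Navier--Stokes and Euler Equations}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and add a subscript for other domains of integration. Given $0\le\nu\le1$, $f\in L^1(0,T;L^2(\Omega)^d)$ and an initial velocity, we consider
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \Div u=0\qquad\text{in }\Omega\times(0,T).
\end{equation}
On $\partial\Omega$ we impose $u=0$ if $\nu>0$, and $u\cdot n=0$ if $\nu=0$. For the error estimates, and only there, we assume
\begin{equation}\label{reg}
u\in L^\infty(0,T;W^{1,\infty})\cap W^{1,\infty}(0,T;H^{k+1})\cap W^{q+1,\infty}(0,T;H^1),
\end{equation}
where $k,q\ge1$ are the polynomial degrees in space and time. We then set $\lambda:=\|u\|_{L^\infty(0,T;W^{1,\infty})}$.

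\subsection{Finite Element Spatial Discretization}

Let $\cT$ be a conforming, shape-regular simplicial mesh. Its elements $K$ and faces $F$ have diameters $h_K$ and $h_F$, and $h$, $h_{\min}$ denote the largest and smallest $h_K$. The velocity space is
\[
V:=\{v\in H(\Div;\Omega):\ v|_K\in\bP_k^d\ \ \forall K\in\cT,\ \ \Div v=0,\ \ v\cdot n|_{\partial\Omega}=0\}.
\]
Jumps and averages across a face are denoted by $[v]$ and $\{v\}$. On $\partial\Omega$, both equal the trace. The broken norm
\[
\|v\|_{1,h}^2:=\sum_K\|\nabla v\|_K^2+\sum_Fh_F^{-1}\|[v]\|_F^2
\]
includes the boundary faces and has the scalar product $(\cdot,\cdot)_{1,h}$. Unless stated otherwise, constants depend only on $\Omega$, $k$, $q$, the shape regularity and the penalty parameter below.

Let $I_h$ be the Raviart--Thomas interpolant of index $k$ \cite[Ch.~2]{BBF13}. It is defined elementwise and projects divergence-free, piecewise $H^1$ fields with zero normal trace onto $V$. On each element, $\omega=v-I_hv$ is orthogonal to $\bP_{k-1}^d$ and satisfies
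\begin{equation}\label{interp}
|\omega|_{H^i(K)}\le Ch_K^{j-i}|v|_{H^j(K)},\qquad
\|\omega\|_{L^\infty(K)}\le Ch_K\|\nabla v\|_{L^\infty(K)}
\end{equation}
for $1\le j\le k+1$ and $0\le i\le j$.

We fix a velocity bound $M>0$. A piecewise polynomial function $t\mapsto a(t)\in V$ is called \emph{admissible} if $|a(x,t)|\le M$ almost everywhere. For such an advecting field we define
\begin{align*}
c_a(w,v)&:=\sum_K((a\cdot\nabla)w,v)_K-\sum_{F\not\subset\partial\Omega}((a\cdot n)[w],\{v\})_F,\\
s_h(w,v)&:=\sum_K(\nabla w,\nabla v)_K+\sum_F\frac{\sigma_0}{h_F}([w],[v])_F\\
&\qquad-\sum_F\big((\{\partial_nw\},[v])_F+([w],\{\partial_nv\})_F\big),\\
b(w,v)&:=c_a(w,v)+\frac M2\sum_{F\not\subset\partial\Omega}([w],[v])_F+\nu s_h(w,v).
\end{align*}
The penalty parameter $\sigma_0$ is so large that $s_h(v,v)$ is equivalent to $\|v\|_{1,h}^2$ on $V$ \cite[Ch.~4]{DPE12}. Since $a(t)\in V$, integration by parts shows that $c_a$ is skew-symmetric on piecewise $H^1$ fields. Hence $|v|_b:=b(v,v)^{1/2}$ is a seminorm on $V$ which does not depend on $a$. Discrete trace inequalities yield, for $v,w\in V$,
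\begin{equation}\label{bcont}
|b(w,v)|+|b(v,w)|\le C\|w\|_{1,h}\big(M\|v\|+\nu\|v\|_{1,h}\big),\qquad \nu\|v\|_{1,h}^2\le C|v|_b^2.
\end{equation}
The operator $B=B(t):V\to V$ is defined by $(Bw,v)=b(w,v)$.

The $L$ \emph{levels} are given by unions of elements $\Omega=\Omega_1\supset\dots\supset\Omega_L\supset\Omega_{L+1}=\emptyset$ and by lengths $h\ge H_1\ge\dots\ge H_L>0$ such that
\begin{equation}\label{levels}
h_K<H_\ell\quad\Longrightarrow\quad K\subset\Omega_{\ell+1},\qquad \ell=1,\dots,L.
\end{equation}
No assumption is made on the shape of the $\Omega_\ell$ or on the ratios $H_\ell/H_{\ell+1}$. Let
\[
V_\ell:=\{v\in V:\ v=0\text{ outside }\Omega_\ell\},\qquad W_\ell:=V_\ell\cap V_{\ell+1}^\perp .
\]
We denote the $L^2$-orthogonal projection onto $V_\ell$ by $P_\ell$, so that $Q_\ell:=P_\ell-P_{\ell+1}$ projects onto $W_\ell$. To apply $P_\ell$, one solves the Raviart--Thomas mixed Poisson problem on $\Omega_\ell$ with zero normal flux on $\partial\Omega_\ell$.

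\subsection{LTS Algorithm}

Level $\ell$ uses the uniform partition $\cI_\ell$ of $(0,T]$ into half-open intervals of length $\tau_\ell$, where $\tau_\ell/\tau_{\ell+1}\in\mathbb{N}$. We write $\Delta t:=\tau_1$, $t_n:=n\Delta t$ and $I_n:=(t_n,t_{n+1}]$. Throughout, we impose the local CFL condition
\begin{equation}\label{CFL}
\tau_\ell\Big(\frac M{H_\ell}+\frac\nu{H_\ell^2}\Big)\le c_0L^{-\gamma},\qquad \ell=1,\dots,L.
\end{equation}
For a tolerance $0<\delta\le1$, the number of sweeps on level $\ell$ is
\begin{equation}\label{sweeps}
m_\ell:=\Big\lceil C_0\Big(\log\frac{2L}\delta+(\ell-1)\log\frac{2L\tau_1}{\tau_L}\Big)\Big\rceil .
\end{equation}
The constants $c_0\in(0,1]$, $\gamma\ge2$ and $C_0\ge3$ are fixed in Section \ref{SecConv}.

A piecewise polynomial $U$ on $J=(t',t'']$ is always taken left-continuous and comes with an \emph{incoming value} $U(t')$. The DG time derivative is
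\[
\cD_J(U,v):=\int_J(\partial_tU,v)\,dt+\sum_{t\in[t',t'')}\big(U(t+)-U(t),v(t+)\big),
\]
where $\partial_t$ is taken piecewise. The following recursive procedure advances $\partial_tU+P_\ell BU=P_\ell g$ over one step of level $\ell$, for a given advecting field.

\begin{algorithm}[$\mathrm{Step}_\ell(J,y,g)$]\label{AlgStep}
Let $J\in\cI_\ell$, $y\in V_\ell$ and $g\in L^1(J;V)$.
\begin{enumerate}
\item Set $w^{(0)}:=Q_\ell y$ on $J$.
\item For $i=1,\dots,m_\ell$:
\begin{enumerate}
\item If $\ell=L$, set $z^{(i)}:=0$. Otherwise start from $P_{\ell+1}y$ and compute $z^{(i)}$ on $J$ by $\tau_\ell/\tau_{\ell+1}$ successive calls of $\mathrm{Step}_{\ell+1}$ with the source $g-Bw^{(i-1)}$.
\item Compute $w^{(i)}\in\bP_q(J;W_\ell)$, with incoming value $Q_\ell y$, from
\[
\cD_J(w^{(i)},\phi)=\int_J\big(g-B(w^{(i-1)}+z^{(i)}),\phi\big)\,dt\qquad\forall\phi\in\bP_q(J;W_\ell).
\]
\end{enumerate}
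\item Return $w^{(m_\ell)}+z^{(m_\ell)}$.
\end{enumerate}
\end{algorithm}

Step 2(b) consists of applying $Q_\ell$ to $q+1$ known time moments and multiplying by a fixed $(q+1)\times(q+1)$ matrix. It thus involves Poisson problems on $\Omega_\ell$ and $\Omega_{\ell+1}$ only. The nonlinearity is treated by extrapolation and $m_0\ge1$ passes.

\begin{algorithm}[Divergence-free LTS]\label{AlgLTS}
Let starting values $U^0,\dots,U^q\in V$ be given. For $n\ge q$:
\begin{enumerate}
\item Let $a^{(0)}$ be the polynomial of degree $q$ in time with $a^{(0)}(t_j)=U^j$ for $n-q\le j\le n$.
\item For $i=1,\dots,m_0$, compute $a^{(i)}:=\mathrm{Step}_1(I_n,U^n,P_1f)$ with the advecting field $a=a^{(i-1)}$.
\item Set $U:=a^{(m_0)}$ on $I_n$ and $U^{n+1}:=U(t_{n+1})$.
\end{enumerate}
\end{algorithm}

\begin{remark}
All iterates take values in $V$. They are therefore exactly divergence-free, and no synchronization of the levels is needed. Each coarse step uses $O(m_0\log(2L/\delta))$ applications of the global projection $P_1$, whatever the number of substeps. One pass, $m_0=1$, already gives the full convergence rate.
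\end{remark}

\section{Convergence Theory in the $L^2$-norm}\label{SecConv}

\subsection{Galerkin Formulation and Smooth Coarse Components}

For an interval $J$ which is a union of intervals of $\cI_\ell$, let $X_\ell(J)$ consist of all $U:J\to V_\ell$ such that $Q_jU$ is a polynomial of degree at most $q$ on each interval of $\cI_j$, for every $j\ge\ell$. We set $X_{L+1}(J):=\{0\}$ and
\begin{gather*}
\cA_J(U,v):=\cD_J(U,v)+\int_Jb(U,v)\,dt,\\
\mx{v}:=\sup_t\|v(t)\|,\qquad \trn{v}^2:=\mx{v}^2+\int_J|v|_b^2\,dt .
\end{gather*}
Given $y\in V_\ell$ and a linear functional $G$, consider the Galerkin problem
\begin{equation}\label{Gal}
U\in X_\ell(J),\quad U(t')=y,\qquad \cA_J(U,v)=G(v)\quad\forall v\in X_\ell(J).
\end{equation}
We denote by $\|G\|_*$ the norm of $G$ on $X_\ell(J)$ dual to $\trn{\cdot}$. If $G(v)=\int_J(g,v)\,dt$, we call $g$ the source, and $\|G\|_*\le\|g\|_{L^1(J;L^2)}$. The advecting field is assumed to be admissible.

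We shall prove that Algorithm \ref{AlgStep} approximates the solution of \eqref{Gal}. The difficulty is that the fields in $W_\ell$ do not vanish on the small elements. The next lemma replaces the missing inverse inequality.

\begin{lemma}\label{LemExt}
There are constants $C,\beta>0$ with the following property. For every $\epsilon\in(0,1]$ and every $\ell$ there is a linear map $E_\ell:W_\ell\to V_\ell$ such that
\begin{equation}\label{ext}
E_\ell w-w\in V_{\ell+1},\quad \|E_\ell w-w\|\le\epsilon\|w\|,\quad \|E_\ell w\|_{1,h}\le C\epsilon^{-\beta}H_\ell^{-1}\|w\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in W_\ell$. For $r>0$, let $w_r$ be the minimizer in
\[
\Phi(r):=\min_{z\in w+V_{\ell+1}}\big(\|z-w\|^2+r^2\|z\|_{1,h}^2\big).
\]
It depends linearly on $w$. Since $w\perp V_{\ell+1}$, it satisfies
\begin{equation}\label{EL}
(w_r,\varphi)=-r^2(w_r,\varphi)_{1,h}\qquad\forall\varphi\in V_{\ell+1}.
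\end{equation}
Set $r_0:=H_\ell/(2\sigma)$ with $\sigma$ from Lemma \ref{LemSmooth}. By \eqref{levels}, the field $\xi$ provided by that lemma lies in $V_{\ell+1}$ whenever $r\le r_0$. Applying the lemma to $w$ and choosing $z=w-\xi$, we find $\Phi(r_0)\le C\|w\|^2$.

Now let $r\le r_0$ and apply Lemma \ref{LemSmooth} to $v:=w_r-w\in V_{\ell+1}$. As $v-\xi\in V_{\ell+1}$, equation \eqref{EL} gives
\[
\|v\|^2=(w_r,v)=(w_r,\xi)-r^2(w_r,v-\xi)_{1,h}\le Cr\|w_r\|_{1,h}\|v\| .
\]
Hence $\Phi(r)\le C_*r^2\|w_r\|_{1,h}^2$ with a constant $C_*\ge1$. Using $w_r$ as a competitor at the scale $r/2$, we obtain
\[
\Phi(r/2)\le\Phi(r)-\tfrac34r^2\|w_r\|_{1,h}^2\le\vartheta\,\Phi(r),\qquad \vartheta:=1-\frac3{4C_*}<1 .
\]
Thus $\Phi(2^{-j}r_0)\le C\vartheta^j\|w\|^2$. Let $j\ge0$ be the least integer with $C\vartheta^j\le\epsilon^2$. It does not depend on $w$, and $2^j\le C\epsilon^{-\beta}$ for $\beta:=2/\log_2(1/\vartheta)$. Then $E_\ell w:=w_r$ with $r=2^{-j}r_0$ satisfies \eqref{ext}.
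\end{proof}

The maps $E_\ell$ enter only the analysis. From now on we set
\[
\epsilon:=c_1/L,\qquad \gamma:=2+2\beta,
\]
where the small constant $c_1\le1/2$ is determined in Lemmas \ref{LemStab} and \ref{LemSolver}. With $\theta:=c_0L^{-\gamma}=c_0c_1^{-\gamma}\epsilon^{2+2\beta}$, condition \eqref{CFL} gives $M/H_\ell\le\theta/\tau_\ell$ and $\nu^{1/2}/H_\ell\le(\theta/\tau_\ell)^{1/2}$. We choose $c_0$ so that $c_0c_1^{-\gamma}$ is sufficiently small. Then \eqref{bcont} and \eqref{ext} imply, for $w\in W_\ell$ and $v\in V$,
\begin{equation}\label{bE}
\begin{split}
|b(E_\ell w,v)|+|b(v,E_\ell w)|&\le\epsilon\|w\|\big(\tau_\ell^{-1}\|v\|+\tau_\ell^{-1/2}|v|_b\big),\\
|E_\ell w|_b^2&\le\tau_\ell^{-1}\|w\|^2 .
\end{split}
\end{equation}
Since $h_{\min}\ge H_L$, the usual inverse inequality also yields $\|B(t)\|\le C/\tau_L$.

Next, we decompose $V$ into smooth components. The operator $Z:=\sum_j(E_j-1)Q_j$ has norm at most $\epsilon\sqrt L\le1/2$ and maps $V_j$ into $V_{j+1}$. Hence $(1+Z)^{-1}$ preserves every $V_j$, and $R_j:=Q_j(1+Z)^{-1}$ vanishes on $V_{j+1}$. Since $1+Z=\sum_jE_jQ_j$, we obtain
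\begin{equation}\label{dec}
v=\sum_{j=1}^LE_jR_jv,\qquad \|R_jv\|\le2\|(1-P_{j+1})v\|\qquad\forall v\in V.
\end{equation}
For $U\in X_\ell(J)$, the function $R_jU$ vanishes if $j<\ell$. Otherwise it depends only on $Q_\ell U,\dots,Q_jU$ and is therefore a piecewise polynomial with respect to $\cI_j$.

Finally, for $z\in\bP_q(J;W_j)$ on $J=(t',t'']$, we have
\begin{equation}\label{varb}
\var_J(z):=\|z(t'+)-z(t')\|+\int_J\|\partial_tz\|\,dt\le C\sup_{0\ne\phi\in\bP_q(J;W_j)}\frac{\cD_J(z,\phi)}{\mx{\phi}} .
\end{equation}
Indeed, the standard test function $\phi=(t-t')\partial_tz$ and the equivalence of norms on polynomials bound the integral. A constant $\phi$ then bounds the jump.

\begin{lemma}\label{LemTest}
Let $U\in X_\ell(J)$ have the incoming value $y$. Let $j\ge\ell$, let $J_j=(s,s+\tau_j]\subset J$ belong to $\cI_j$, and let $t^*\in J_j$ be a node of $\cI_L$. For $\phi\in\bP_q(J_j;W_j)$, the truncation $\hat\phi:=\phi\,1_{(s,t^*]}$ satisfies $\trn{E_j\hat\phi}\le C\mx{\phi}$ and
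\[
\big|\cA_J(U,E_j\hat\phi)-\cD_J(Q_jU,\hat\phi)\big|\le C\epsilon\big(\|y\|+\trn{U}\big)\mx{\phi} .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ext} and \eqref{bE}. Let $\psi:=(E_j-1)\phi$. After integration by parts in time, the difference in the second bound equals
\[
(U(t^*),\psi(t^*))-(U(s),\psi(s+))-\int_s^{t^*}(U,\partial_t\psi)\,dt+\int_s^{t^*}b(U,E_j\phi)\,dt .
\]
For the first three terms we use $\mx{\psi}+\tau_j\mx{\partial_t\psi}\le C\epsilon\mx{\phi}$, and for the last one \eqref{bE}.
\end{proof}

\subsection{Stability and Convergence of the Sweeps}

Testing \eqref{Gal} with $U$ controls the solution at the times when all levels meet. The following lemma controls it at all times.

\begin{lemma}\label{LemStab}
If $c_1$ is small enough, problem \eqref{Gal} has a unique solution, and
\[
\trn{U}\le C\big(\|y\|+L\|G\|_*\big)
\]
with $C$ independent of the length of $J$.
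\end{lemma}

\begin{proof}
As \eqref{Gal} is a square linear system, it suffices to prove the bound. Set $S:=\|y\|+\trn{U}$ and $N:=\|G\|_*+\epsilon S$. In the notation of Lemma \ref{LemTest}, $E_j\phi\,1_{J_j}$ belongs to $X_\ell(J)$. That lemma and \eqref{varb} therefore give
\begin{equation}\label{varU}
\var_{J_j}(Q_jU)\le CN .
\end{equation}
A second application of Lemma \ref{LemTest} shows that every truncation satisfies
\begin{equation}\label{trunc}
|\cA_J(U,E_j\hat\phi)|\le CN\mx{\phi},
\end{equation}
although $E_j\hat\phi$ is in general not a test function.

Let $t^*\in J$ be a node of $\cI_L$, and let $s_j$ be the last node of $\cI_j$ with $s_j\le t^*$. By \eqref{dec},
\[
U1_{(t',t^*]}=v+\sum_{j\ge\ell}E_jR_jU\,1_{(s_j,t^*]},\qquad v:=\sum_{j\ge\ell}E_jR_jU\,1_{(t',s_j]}\in X_\ell(J).
\]
Since $\mx{R_jU}\le2S$, the first identity and Lemma \ref{LemTest} imply $\trn{v}\le CLS$. We use \eqref{Gal} for $v$ and \eqref{trunc} for the remaining terms. Together with the DG energy identity, this yields
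\[
\tfrac12\|U(t^*)\|^2-\tfrac12\|y\|^2+\int_{t'}^{t^*}|U|_b^2\,dt\le\cA_J\big(U,U1_{(t',t^*]}\big)\le CLNS .
\]
By \eqref{varU}, any value $U(t)$ differs from the value at the preceding node of $\cI_L$ by at most $CLN$. Hence $S^2\le C(\|y\|^2+LNS+L^2N^2)$, and so
\[
S\le C(\|y\|+LN)=C\big(\|y\|+L\|G\|_*\big)+Cc_1S .
\]
For small $c_1$ the last term can be absorbed.
\end{proof}

Next, we show that the finer levels react only weakly on level $\ell$.

\begin{lemma}\label{LemContr}
Let $J\in\cI_\ell$ and $w\in\bP_q(J;W_\ell)$. Let $z\in X_{\ell+1}(J)$ solve \eqref{Gal} on level $\ell+1$ with incoming value $0$ and source $-Bw$. Then $\mx{z}\le C\mx{w}$ and
\[
\Big|\int_Jb(w+z,\phi)\,dt\Big|\le C\epsilon\mx{w}\mx{\phi}\qquad\forall\phi\in\bP_q(J;W_\ell).
\]
\end{lemma}

\begin{proof}
All incoming values in this proof are zero. Since $W_\ell\perp V_{\ell+1}$, the function $U:=w+z$ satisfies $\cA_J(U,v)=0$ for all $v\in X_{\ell+1}(J)$. Thus $x:=U-E_\ell w\in X_{\ell+1}(J)$ solves \eqref{Gal} on level $\ell+1$ with
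\[
G(v)=-\cD_J((E_\ell-1)w,v)-\int_Jb(E_\ell w,v)\,dt .
\]
We have $\var_J((E_\ell-1)w)\le C\epsilon\mx{w}$, so that $\|G\|_*\le C\epsilon\mx{w}$ by \eqref{bE}. Lemma \ref{LemStab} and $L\epsilon\le1$ now give
\[
\mx{z}\le\trn{U}\le\trn{x}+\trn{E_\ell w}\le C\mx{w}.
\]
Since $(E_\ell-1)\phi\in X_{\ell+1}(J)$, we also have
\[
\int_Jb(U,\phi)\,dt=\cA_J(U,\phi)-\cD_J(Q_\ell U,\phi)=\cA_J(U,E_\ell\phi)-\cD_J(Q_\ell U,\phi).
\]
The assertion follows from Lemma \ref{LemTest}.
\end{proof}

\begin{lemma}\label{LemSolver}
Let $U^*$ solve \eqref{Gal} on level $1$, for $J\in\cI_1$, with incoming value $y$ and source $g$. If $c_1$ is small and $C_0$ is large enough, then
\[
\mx{\mathrm{Step}_1(J,y,g)-U^*}\le\delta\big(\|y\|+\|g\|_{L^1(J;L^2)}\big).
\]
\end{lemma}

\begin{proof}
Set $\kappa:=L\tau_1/\tau_L$ and $\delta_\ell:=\delta(2C_2\kappa^4)^{1-\ell}$, where $C_2\ge1$ is chosen below. The generic constants do not depend on $C_2$. By downward induction, we prove the assertion on every level $\ell$ with $\delta_\ell$ in place of $\delta$.

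Let $D:=\|y\|+\|g\|_{L^1(J;L^2)}$, and split the Galerkin solution on level $\ell$ into $w^*:=Q_\ell U^*$ and $z^*:=P_{\ell+1}U^*$. By orthogonality, $z^*$ solves \eqref{Gal} on level $\ell+1$ with incoming value $P_{\ell+1}y$ and source $g-Bw^*$. Moreover, the equation in Step 2(b) holds with $w^*$ and $z^*$ in place of the iterates. Let $\hat z^{(i)}$ be the Galerkin solution for the data of Step 2(a), and set
\[
r_i:=\mx{w^{(i)}-w^*},\qquad x_i:=\mx{z^{(i)}-\hat z^{(i)}} .
\]
Lemma \ref{LemStab} gives $r_0+\mx{w^*}\le CLD$. Since $\|B\|\le C/\tau_L$,
\[
D_i:=\|y\|+\|g-Bw^{(i-1)}\|_{L^1(J;L^2)}\le C\kappa(r_{i-1}+LD).
\]

If $\ell=L$, then $x_i=0$. Otherwise $\mx{\hat z^{(i)}}\le CLD_i$, so by the induction hypothesis each call in Step 2(a) commits an error of at most $C\delta_{\ell+1}(x_i+LD_i)$. By Lemma \ref{LemStab} with $G=0$, its propagation through the rest of $J$ amplifies it by at most a constant. Summing over the calls, we find
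\[
x_i\le C\delta_{\ell+1}\frac{\tau_\ell}{\tau_{\ell+1}}(x_i+LD_i).
\]
Note that $\kappa^4\delta_{\ell+1}\le1/(2C_2)$. For large $C_2$, it follows that $x_i\le C\kappa^2\delta_{\ell+1}(r_{i-1}+LD)$.

We now apply Lemma \ref{LemContr} to $w^{(i-1)}-w^*$ and $\hat z^{(i)}-z^*$. With \eqref{varb}, we obtain for small $c_1$ and large $C_2$
\[
r_i\le C\epsilon r_{i-1}+C\kappa x_i\le\tfrac12r_{i-1}+C\kappa^4\delta_{\ell+1}D .
\]
Hence $r_i\le C(L2^{-i}+\kappa^4\delta_{\ell+1})D$, and in particular $x_i\le C\kappa^3\delta_{\ell+1}D$. Lemma \ref{LemContr} also gives $\mx{\hat z^{(i)}-z^*}\le Cr_{i-1}$. For large $C_2$, the error of the output is therefore at most
\[
r_{m_\ell}+x_{m_\ell}+Cr_{m_\ell-1}\le C_2\big(L2^{-m_\ell}+\kappa^4\delta_{\ell+1}\big)D .
\]
Here $C_2\kappa^4\delta_{\ell+1}=\delta_\ell/2$, and $C_2L2^{-m_\ell}\le\delta_\ell/2$ by \eqref{sweeps} if $C_0$ is large enough.
\end{proof}

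\subsection{Main Convergence Results}

Our first result requires no regularity of the exact solution.

\begin{theorem}\label{ThmEnergy}
Assume \eqref{levels} and \eqref{CFL}, and let the advecting fields in Algorithm \ref{AlgLTS} be admissible. With $F_n:=\|P_1f\|_{L^1(I_n;L^2)}$, we have
\[
\|U^{n+1}\|\le(1+\delta)\big(\|U^n\|+C\sqrt L\,F_n\big),\qquad \sup_{t\in I_n}\|U(t)\|\le C\big(\|U^n\|+LF_n\big).
\]
In particular, $\|U^n\|\le e^{\delta T/\Delta t}\|U^q\|$ for all $n\ge q$ if $f=0$.
\end{theorem}

\begin{proof}
Let $U^*$ be the Galerkin solution for the last pass. By Lemma \ref{LemStab}, $\mx{U^*}\le C(\|U^n\|+LF_n)$. Testing \eqref{Gal} with $U^*$ gives
\[
\|U^*(t_{n+1})\|^2\le\|U^n\|^2+2F_n\mx{U^*}\le\big(\|U^n\|+C\sqrt L\,F_n\big)^2 .
\]
It remains to add the error $\delta(\|U^n\|+F_n)$ from Lemma \ref{LemSolver}.
\end{proof}

We now assume \eqref{reg} and measure the approximation errors in space and time by
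\begin{align*}
\eta_h^2&:=\sup_t\sum_Kh_K^{2k}\Big((h_K+\nu)|u|_{H^{k+1}(K)}^2+h_K^2|\partial_tu|_{H^{k+1}(K)}^2\Big),\\
\eta_\tau&:=\sum_{\ell=1}^L\tau_\ell^q\zeta_\ell,\qquad \zeta_\ell:=\sup_t\big\|(1-P_{\ell+1})I_h\partial_t^{q+1}u\big\| .
\end{align*}
We also set
\[
\eta:=\eta_h+\eta_\tau+\frac\delta{\Delta t},\qquad e_n:=\|U^n-I_hu(t_n)\|,\qquad \bar e_n:=\max_{j\le n}e_j .
\]
From here on, $C$ may additionally depend on $M$, $T$ and on upper bounds for $\lambda$ and for the $L^1(0,T;L^2)$-norm of the Leray projection of $f$. It remains independent of $\nu$, $p$, $L$, the mesh sizes and the time-steps.

\begin{lemma}\label{LemStep}
Assume \eqref{reg} and $\delta\le\Delta t\le1$. Let $U=\mathrm{Step}_1(I_n,U^n,P_1f)$ be computed with any admissible field $a$, and let $\alpha:=\sup_{I_n}\|a-I_hu\|$. Then
\begin{align}
\sup_{I_n}\|U-I_hu\|&\le C(e_n+\eta)+\varrho\,\alpha,\qquad \varrho:=C_1L\lambda\Delta t,\label{inside}\\
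\|(U-I_hu)(t_{n+1})\|^2&\le(1+C\Delta t)e_n^2+C\Delta t(\alpha^2+\eta^2),\label{nodal}
\end{align}
where $C_1$ does not depend on $u$, $f$, $M$ or $T$.
\end{lemma}

\begin{proof}
Let $\pi_\ell$ denote continuous, piecewise Lagrange interpolation of degree $q$ on $\cI_\ell$ with equispaced nodes. We define
\[
\tilde U:=\sum_\ell E_\ell\pi_\ell R_\ell I_hu\in X_1(I_n),\qquad \omega:=u-I_hu,\qquad \rho:=I_hu-\tilde U .
\]
By \eqref{dec}, $\rho=\sum_\ell E_\ell\rho_\ell$ with $\rho_\ell:=(1-\pi_\ell)R_\ell I_hu$, and
\[
\|\rho_\ell\|+\tau_\ell\|\partial_t\rho_\ell\|\le C\tau_\ell^{q+1}\zeta_\ell .
\]
The function $\rho$ is continuous and vanishes at $t_n$ and $t_{n+1}$. By \eqref{ext} and \eqref{bE},
\begin{equation}\label{rho}
\|\rho\|+\|\partial_t\rho\|\le C\eta_\tau,\qquad |b(\rho,v)|\le C\eta_\tau(\|v\|+|v|_b)\quad\forall v\in V.
\end{equation}

Let $U^*$ be the Galerkin solution on $I_n$ and $e:=U^*-\tilde U$. The pressure gradient is orthogonal to $V$ and the forms are consistent. Hence $e$ solves \eqref{Gal} with an incoming value of norm $e_n$ and with
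\[
G(v)=\int_{I_n}\Big(\big(((u-a)\cdot\nabla)u,v\big)+(\partial_t\omega+\partial_t\rho,v)+b(\omega+\rho,v)\Big)dt .
\]
To estimate $b(\omega,v)$, we follow \cite{BBG20,HH21} and write $c_a(\omega,v)=-c_a(v,\omega)$. By \eqref{interp} and trace inequalities, all face terms and the viscous term are bounded by $C\eta_h|v|_b$. Let $\bar u_K$ be the mean of $u$ on $K$. Since $\omega$ is orthogonal to $(\bar u_K\cdot\nabla)v\in\bP_{k-1}^d$, an inverse inequality yields
\begin{align*}
|((a\cdot\nabla)v,\omega)_K|&\le Ch_K^{-1}\|v\|_K\big(\|a-u\|_K\|\omega\|_{L^\infty(K)}+\lambda h_K\|\omega\|_K\big)\\
&\le C'\lambda\big(\|a-u\|_K+\|\omega\|_K\big)\|v\|_K .
\end{align*}
Here and below, $C'$ is independent of $u$, $f$, $M$ and $T$. Together with \eqref{rho} and $\|\omega\|+\|\partial_t\omega\|\le C\eta_h$, this gives
\begin{equation}\label{Gest}
|G(v)|\le\int_{I_n}\big((C'\lambda\alpha+C\eta)\|v\|+C\eta|v|_b\big)\,dt .
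\end{equation}
Thus $\|G\|_*\le C'\lambda\Delta t\,\alpha+C\Delta t^{1/2}\eta$. Condition \eqref{CFL} and $\gamma\ge2$ imply
\begin{equation}\label{Ldt}
L^2\Delta t\le h/M .
\end{equation}
Lemma \ref{LemStab} therefore yields $\mx{e}\le C(e_n+\eta)+\varrho\alpha$, and $\varrho\le C$. By Lemma \ref{LemSolver},
\begin{equation}\label{iter}
\mx{U-U^*}\le C\delta(1+e_n)\le C\Delta t(\eta+e_n).
\end{equation}
Since $U-I_hu=(U-U^*)+e-\rho$, we obtain \eqref{inside}.

Finally, we test the equation for $e$ with $e$ itself. By \eqref{Gest} and Young's inequality,
\begin{align*}
\|e(t_{n+1})\|^2&\le e_n^2+C\Delta t(\alpha+\eta)\mx{e}+C\Delta t\,\eta^2\\
&\le(1+C\Delta t)e_n^2+C\Delta t(\alpha^2+\eta^2).
\end{align*}
Estimate \eqref{nodal} follows from \eqref{iter} and $(x+y)^2\le(1+\Delta t)x^2+(1+\Delta t^{-1})y^2$.
\end{proof}

\begin{theorem}\label{ThmError}
Assume \eqref{reg}, \eqref{levels}, \eqref{CFL}, $\delta\le\Delta t\le1$ and $\varrho\le1/2$. Let the advecting fields in Algorithm \ref{AlgLTS} be admissible. Then
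\[
\sup_{t_q<t\le T}\|u(t)-U(t)\|\le C\Big(\bar e_q+\eta_h+\eta_\tau+\varrho^{m_0-1}\Delta t^{q+1}\zeta_L+\frac\delta{\Delta t}\Big),
\]
where $C$ is independent of $\nu$, $p$, $L$, $m_0$, the mesh sizes and the time-steps.
\end{theorem}

\begin{proof}
On $I_n$, let $\alpha_i:=\sup_{I_n}\|a^{(i)}-I_hu\|$. Since $P_{L+1}=0$, the error formula for polynomial extrapolation gives
\begin{equation}\label{alpha0}
\alpha_0\le C\big(\bar e_n+\Delta t^{q+1}\zeta_L\big).
\end{equation}
By \eqref{inside} and $\varrho\le1/2$,
\begin{equation}\label{alphai}
\alpha_i\le C\big(\bar e_n+\eta+\varrho^i\Delta t^{q+1}\zeta_L\big),\qquad 0\le i\le m_0 .
\end{equation}
We insert the bound for $\alpha_{m_0-1}$ into \eqref{nodal} and obtain
\[
\bar e_{n+1}^2\le(1+C\Delta t)\bar e_n^2+C\Delta t\big(\eta+\varrho^{m_0-1}\Delta t^{q+1}\zeta_L\big)^2 .
\]
The discrete Gronwall lemma bounds $\bar e_n$. The assertion then follows from \eqref{alphai} with $i=m_0$ and from $\|u-I_hu\|\le C\eta_h$.
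\end{proof}

\begin{remark}
For $v\in V$, the quantity $\|(1-P_{\ell+1})v\|$ is the least norm of a field in $V$ which agrees with $v$ outside $\Omega_{\ell+1}$. Hence $\zeta_\ell$ depends only on the values of $u$ outside $\Omega_{\ell+1}$. In $\eta_\tau$, rapid variations inside a refined region are thus weighted only by the small time-steps used there. The extrapolation term is not local, but it decays geometrically with $m_0$. By \eqref{Ldt}, the condition $\varrho\le1/2$ holds once $h\le M/(2C_1\lambda)$.
\end{remark}

\section{Arbitrary Refinement at Almost Linear Cost}\label{SecCost}

Admissibility can be checked during the computation. To deduce it a priori from an $L^2$-error bound, however, one needs an inverse inequality, which would restrict $h_{\min}$. We avoid that restriction as follows. Suppose that $\cT$ is a refinement of a conforming, quasi-uniform mesh of width $h_c$. Let $V_c\subset V$ be the velocity space on that mesh, with interpolant $I_c$ and $L^2$-projection $P_c$.

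\begin{definition}[safeguarded algorithm]
In Step 2 of Algorithm \ref{AlgLTS}, the advecting field $a^{(i-1)}$ is replaced by $P_ca^{(0)}$ whenever it is not admissible.
\end{definition}

The replacement may also be made in other cases, so any cheap upper bound for the maximum norm can serve as the test. It requires at most one additional Poisson solve on the coarse mesh per coarse step.

\begin{theorem}\label{ThmUniform}
Let $k\ge2$ and $q\ge k+1$. Assume \eqref{reg}, \eqref{levels}, \eqref{CFL}, $|u|\le M/2$, $\bar e_q\le h_c^{k+1/2}$ and $\delta\le\Delta t\,h_c^{k+1}$. There are $h_0,C>0$ such that, for $h_c\le h_0$ and any $m_0\ge1$, the safeguarded algorithm uses only admissible fields and
\[
\sup_{t_q<t\le T}\|u(t)-U(t)\|\le C\big(h_c^{k+1/2}+\nu^{1/2}h_c^k\big).
\]
The constants $h_0$ and $C$ also depend on the norms in \eqref{reg} and on the quasi-uniformity of the coarse mesh. They are independent of $\nu$, $p$, $L$ and $h_c/h_{\min}$.
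\end{theorem}

\begin{proof}
Let $\mathcal E:=h_c^{k+1/2}+\nu^{1/2}h_c^k$. For small $h_0$, inequality \eqref{Ldt} gives $\delta\le\Delta t\le1$, $\varrho\le1/2$ and $\eta+\Delta t^{q+1}\zeta_L\le C\mathcal E$. On $I_n$, estimates \eqref{alpha0} and \eqref{interp} yield
\begin{equation}\label{Pc}
\|P_ca^{(0)}-I_cu\|\le\|a^{(0)}-I_cu\|\le C(\bar e_n+\mathcal E).
\end{equation}
The same bound then holds for $\|P_ca^{(0)}-I_hu\|$. Suppose that $P_ca^{(0)}$ is admissible on $I_n$. Then so is every field used on $I_n$, and by \eqref{inside} each of them satisfies $\alpha\le C(\bar e_n+\mathcal E)$. Hence \eqref{nodal} gives
\[
\bar e_{n+1}^2\le(1+C\Delta t)\bar e_n^2+C\Delta t\,\mathcal E^2 .
\]

We conclude by induction on $n\ge q$. If $P_ca^{(0)}$ was admissible in all steps before $t_n$, Gronwall's lemma gives $\bar e_n\le C\mathcal E$ with $C$ independent of $n$. By \eqref{Pc}, \eqref{interp} and the inverse inequality on the coarse mesh, we have on $I_n$
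\[
\|P_ca^{(0)}\|_{L^\infty(\Omega)}\le M/2+C\lambda h_c+Ch_c^{-d/2}\mathcal E .
\]
Since $k>d/2$, the right-hand side is at most $M$ for small $h_0$. This completes the induction, and the error bound follows from \eqref{inside}.
\end{proof}

We now turn to the cost. For $K\subset\Omega_\ell\setminus\Omega_{\ell+1}$, let $\tau_K:=\tau_\ell$, so that
\[
\cN:=\sum_KT/\tau_K
\]
is the number of space-time cells. We define the \emph{cost} as the number of arithmetic operations outside the Poisson solves plus the total number of unknowns in all Poisson problems. The moments of $f$ on the cells are assumed to be given. A method with the global time-step $\tau_L$ costs at least $\#\cT\cdot T/\tau_L$.

\begin{theorem}\label{ThmCost}
With or without the safeguard, the cost of Algorithm \ref{AlgLTS} is at most $Cm_0m_1\cdots m_L\,\cN$.
\end{theorem}

\begin{proof}
In a call of $\mathrm{Step}_\ell$, the source is $g=P_1f-B\bar w$. Here $\bar w$ is the sum of the current iterates of the calling levels and is a polynomial on $J$. The source is never formed, since only $(g,\phi)=(f,\phi)-b(\bar w,\phi)$ for $\phi\in V_\ell$ is needed. It thus suffices to pass on $\bar w$ in $\Omega_\ell$ and in the elements sharing a face with it.

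On an element $K\subset\Omega_\ell$, the fields $a$, $\bar w$, $w^{(i)}$ and $z^{(i)}$ are polynomials on time intervals of length $\tau_K$. We charge each face integral to an adjacent element of $\Omega_\ell$ with the smallest time-step. Apart from its recursive calls, one sweep then requires $C\sum_{K\subset\Omega_\ell}\tau_\ell/\tau_K$ operations. Its Poisson problems have at most that many unknowns. There are at most $m_0\cdots m_\ell\,T/\tau_\ell$ sweeps on level $\ell$, whose total cost is therefore bounded by $Cm_0\cdots m_\ell\,\cN$. We sum over $\ell$ and use $m_\ell\ge2$ for $\ell\ge1$. Extrapolation and the safeguard add at most $Cm_0\cN$.
\end{proof}

For fixed $L$ and $m_0$, the overhead is polylogarithmic in $1/\delta$ and $\tau_1/\tau_L$. On a general graded mesh, the natural benchmark is
\[
\cN_{\rm CFL}:=\sum_KT\Big(\frac M{h_K}+\frac\nu{h_K^2}\Big),
\]
the number of cells obtained when every element runs at its own CFL limit.

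\begin{corollary}\label{CorCost}
In the setting of Theorem \ref{ThmUniform}, let $m_0=1$ and $\delta=\Delta t\,h_c^{k+1}$, and let $h_c$ be sufficiently small. For every shape-regular refinement $\cT$, the levels and time-steps can be chosen such that \eqref{levels} and \eqref{CFL} hold and the cost is at most
\[
\cN_{\rm CFL}\exp\big(C\sqrt{\log\cN_{\rm CFL}}\,\log\log\cN_{\rm CFL}\big)=\cN_{\rm CFL}^{\,1+o(1)} .
\]
\end{corollary}

\begin{proof}
Let $\mu:=\log\cN_{\rm CFL}$. Since $\cN_{\rm CFL}\ge TM/h_{\min}$, the number $\mu$ is large and $\log(1/h_{\min})\le C\mu$. We choose
\[
L:=\lceil\sqrt\mu\,\rceil,\qquad H_\ell:=h\,(h_{\min}/h)^{\ell/L},\quad 0\le\ell\le L .
\]
For $\ell\ge1$, let $\Omega_{\ell+1}$ consist of the elements with $h_K<H_\ell$, and let $\tau_\ell$ be the largest number $2^{-j}T$ which satisfies \eqref{CFL}. An element of $\Omega_\ell\setminus\Omega_{\ell+1}$ has $h_K\le H_{\ell-1}\le e^{C\sqrt\mu}H_\ell$. Hence $\cN\le CL^\gamma e^{C\sqrt\mu}\cN_{\rm CFL}$. Since $\Delta t\ge\tau_L\ge T/\cN$, both logarithms in \eqref{sweeps} are at most $C\mu$. Thus $m_\ell\le C\mu^{3/2}$, and Theorem \ref{ThmCost} gives the assertion.
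\end{proof}

\begin{remark}
The analysis assumes a fixed mesh, given starting values and exact Poisson solves. The algorithm also stores the advecting field over one coarse step. We have not computed the constants $c_0$, $\gamma$ and $C_0$, and we report no numerical experiments. Whether a bounded number of sweeps suffices, which would give a cost proportional to $\cN$ for fixed $L$, remains open.
\end{remark}

\appendix

\section{Appendix}

It remains to prove the smoothing estimate used in Lemma \ref{LemExt}. By shape regularity, there is $\sigma\ge1$ such that $h_K\le\sigma h_{K'}$ whenever $K$ and $K'$ touch. For $d=2$, potentials are scalar and $\nabla\chi\times\psi$ stands for $\psi\curl\chi$.

\begin{lemma}\label{LemSmooth}
Let $0<r\le\operatorname{diam}\Omega$ and $v\in V$. There is $\xi\in V$, vanishing on all elements with $h_K>\sigma r$, such that
\begin{align}
\|\xi\|+r\|v-\xi\|_{1,h}&\le C\|v\|,\label{A1}\\
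|(z,\xi)|&\le Cr\|z\|_{1,h}\|v\|\qquad\forall z\in V.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{CM10}, the space of divergence-free $L^2$-fields on $\mathbb{R}^d$ with support in $\overline\Omega$ is the direct sum of $\curl H_0^1(\Omega)$ and a finite-dimensional space of smooth fields with support in $\overline\Omega$. We apply this to the extension of $v$ by zero. By the open mapping theorem,
\[
v=\curl A+g,\qquad A,g\in H_0^1(\Omega),\qquad \|A\|_{H^1}+\|g\|_{H^1}\le C\|v\| .
\]
Let $\varphi$ be a cut-off function with $0\le\varphi\le1$ and $|\nabla\varphi|\le1/r$, which vanishes within distance $2r$ of $\partial\Omega$ and equals one beyond distance $3r$. Hardy's inequality $\|A/\operatorname{dist}(\cdot,\partial\Omega)\|\le C\|\nabla A\|$ gives
\[
\|A-\varphi A\|+r\|\nabla(\varphi A)\|\le Cr\|v\| .
\]
Let $A_r\in C_0^\infty(\Omega)$ be the mollification of $\varphi A$ with radius $r$. We set $\psi:=A-A_r$ and $\tilde v:=\curl A_r+g$. Both lie in $H_0^1(\Omega)$, and
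\begin{equation}\label{A3}
v=\tilde v+\curl\psi,\qquad r^{-1}\|\psi\|+\|\nabla\psi\|+\|\tilde v\|+r\|\nabla\tilde v\|\le C\|v\| .
\end{equation}

We call an element small if $h_K\le r$. Let $\chi$ be the continuous, piecewise linear function which equals one at the vertices of small elements and zero at all other vertices. Then $\chi=1$ on small elements, $\chi=0$ where $h_K>\sigma r$, and $|\nabla\chi|\le C/r$. The field
\[
\tilde\xi:=\curl(\chi\psi)=\chi(v-\tilde v)+\nabla\chi\times\psi
\]
is divergence-free, has zero normal trace and is piecewise $H^1$. Hence $\xi:=I_h\tilde\xi$ belongs to $V$ and has the required support. On that support $h_K\le\sigma r$, so an inverse inequality for $v$ gives
\[
\|\tilde\xi\|_K+h_K\|\nabla\tilde\xi\|_K\le C\big(\|v\|_K+\|\tilde v\|_K+r\|\nabla\tilde v\|_K+r^{-1}\|\psi\|_K+\|\nabla\psi\|_K\big).
\]
By \eqref{interp} and \eqref{A3}, it follows that $\|\tilde\xi\|+\|\xi\|\le C\|v\|$.

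Since $\tilde v\in H_0^1(\Omega)$, we have $\|I_h\tilde v\|_{1,h}\le C\|\nabla\tilde v\|$. The remainder $x:=v-\xi-I_h\tilde v$ vanishes on small elements. Therefore
\[
\|x\|_{1,h}^2\le C\sum_{h_K>r}h_K^{-2}\|x\|_K^2\le Cr^{-2}\big(\|v\|^2+\|\xi\|^2+\|\tilde v\|^2\big)+C\|\nabla\tilde v\|^2 .
\]
With \eqref{A3}, this proves \eqref{A1}.

To prove \eqref{A2}, note that $\xi-\tilde\xi$ has zero mean on each element, because $k\ge1$, and vanishes where $h_K>\sigma r$. Poincar\'e's inequality on each element thus gives $|(z,\xi-\tilde\xi)|\le Cr\|z\|_{1,h}\|v\|$. Finally, elementwise integration by parts and the trace inequality yield
\begin{align*}
|(z,\tilde\xi)|&\le C\sum_K\|\nabla z\|_K\|\chi\psi\|_K+C\sum_F\|[z]\|_F\|\chi\psi\|_F\\
&\le C\|z\|_{1,h}\big(\|\chi\psi\|+r\|\nabla(\chi\psi)\|\big)\le Cr\|z\|_{1,h}\|v\| .
\end{align*}
Adding the two bounds gives \eqref{A2}.
\end{proof}

\end{document}
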